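\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf{s}}
\newcommand{\nbp}{\mathbf{t}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\QQ}{\mathrm{Q}}
\newcommand{\dsp}{\mathrm{d_{PD}}}
\newcommand{\dgh}{\mathrm{d_{GH}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bw}{\bar\omega}

\begin{document}

\title{Persistence Distortion:\\ Faster Computation, Hardness, and Sharp Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
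\maketitle

\begin{abstract}
The persistence-distortion distance of Dey, Shi and Wang compares two metric graphs through the persistence diagrams of the distance functions from all of their points. Its authors showed that it can be computed in $O(m^{12}\log m)$ time for graphs with $m$ edges, and asked for a faster algorithm. We compute it exactly in $O(m^{4+\omega+\eps})$ expected time, where $\omega$ is the matrix multiplication exponent, and in $O(m^7\log^3 m)$ time deterministically. With the recently announced bound $\omega\le 9/4$, the first running time is $O(m^{6.25+\eps})$.

We also show that an $O(m^{6-\eps})$-time algorithm, even for outerplanar graphs, would decide the satisfiability of arbitrary Boolean formulas exponentially faster than exhaustive search. Barring that, the exponent of the problem lies between $6$ and $4+\omega$. Finally, we lower the constant in the Gromov-Hausdorff stability theorem for this distance from $6$ to $3$, which is optimal.
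\end{abstract}

\section{Introduction}

Road maps, filaments of galaxies and many other data sets are modeled by graphs with lengths on their edges. Such a graph is a continuous metric space, and a distance between two of them should not depend on where their nodes happen to be placed. The Gromov-Hausdorff distance $\dgh$ has this property, but it is NP-hard to compute even for trees \cite{AFNSW}.

Dey, Shi and Wang \cite{DSW} proposed a tractable substitute. Each point of a graph determines the persistence diagram of the distance function from that point. Their \emph{persistence-distortion distance} $\dsp$ is the Hausdorff distance between the two resulting sets of diagrams. They proved that $\dsp\le 6\,\dgh$. Their main result is that $\dsp$ can be computed in $O(m^{12}\log m)$ time for graphs with $m$ edges, and they note a bound of $O(m^8\log m)$ for trees. They left open how far the running time can be reduced.

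\paragraph{Related work.}
Later work on $\dsp$ has concentrated on its discriminative power. Oudot and Solomon \cite{OS} showed that a generic graph is determined by its set of diagrams, and Gasparovic et al.\ \cite{G+} compared $\dsp$ with the intrinsic \v{C}ech distance. M\'emoli, Okutan and Wang \cite{MOW} studied the Gromov-Hausdorff stability of the associated Reeb graphs and merge trees. We know of no earlier improvement of either the exponent $12$ or the constant $6$.

A single bottleneck distance can be computed in $O(m^{1.5}\log m)$ time \cite{EIK}, and even in $O(m^{1+\eps})$ time \cite{CCCK}. This does not speed up the algorithm of \cite{DSW}, whose bound is governed by the size of the decomposition it builds. Parameterized families of diagrams are compared in \cite{BK,MWW,KW}. Closest to our deterministic algorithm are the works of Bjerkevik and Kerber \cite{BK} and of Kerber and Wang \cite{KW}, who fix a threshold and repair a matching by augmenting paths while walking through an arrangement. There the two diagrams share one parameter, whereas $\dsp$ maximizes over one basepoint and minimizes over the other.

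Our faster algorithm uses the determinant test for perfect matchings \cite{Lov}. Restricting linear algebra to the rows and columns that are about to change is an idea from algebraic graph algorithms \cite{Har,SM,Wah}. Formula satisfiability was proposed as a basis for hardness by Abboud et al.\ \cite{AHVW}, and encoding discrete choices in small translations is familiar from the Hausdorff distance under translation \cite{BN}.

\paragraph{New work.}
We prove three results.

(1) In Section \ref{sec:stab} we show that $\dsp\le 3\,\dgh$, with equality for a pair of trees with three edges each.

(2) In Section \ref{sec:comp} we prove our main result: $\dsp$ can be computed exactly in $O(m^{4+\omega+\eps})$ expected time by an algorithm that never errs, and in $O(m^7\log^3m)$ time deterministically. No general position is assumed. The first bound is $O(m^{6.372})$ by \cite{ADVXXZ}, and $O(m^{6.25+\eps})$ by the recent preprint \cite{OAI}. For a fixed threshold, a pair of edges gives an arrangement with $O(m^4)$ faces, each carrying a matching problem. We solve all of these together, at an amortized cost of $O(m^{\omega-2+\eps})$ per face.

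(3) In Section \ref{sec:hard} we give two obstacles to going below the exponent $6$. Unconditionally, the set of basepoints of one graph that can be matched within a given threshold can have $\Theta(m^6)$ components. Moreover, any $O(m^{6-\eps})$-time algorithm for $\dsp$ would solve satisfiability for formulas of size $\ell$ on $n$ variables in time $2^{(1-\eps/6)n}\,\mathrm{poly}(\ell)$.

The exponents in (2) and (3) coincide if $\omega=2$. We do not close the gap of $\omega-2$ between them.

\section{Notations and the Distance Measure}
\label{sec:not}

\paragraph{Metric graphs.}
Throughout, $G_1$ and $G_2$ are finite connected graphs with positive edge lengths and between $1$ and $m$ edges each. We identify a graph with its geometric realization, equipped with the shortest path metric $d$. A \emph{point} may lie in the interior of an edge.

\paragraph{Background on persistent homology.}
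Let $f$ be a continuous piecewise-linear function on a graph. As $r$ decreases, components of $\{f\ge r\}$ appear and merge, and at a merge the younger component dies. The \emph{persistence diagram} of $f$ is the multiset of pairs (birth-time, death-time). The one component that never dies is called \emph{essential} and has death-time $-\infty$. (Our proofs also work if it is given death-time $0$.)

In a partial matching of two diagrams, a matched pair costs its $L_\infty$-distance, and an unmatched point $(b,d)$ costs its distance $(b-d)/2$ to the diagonal. The cost of the matching is the largest of these costs. The \emph{bottleneck distance} $d_B$ is the least cost of a partial matching. Points on the diagonal do not affect it.

We use two forms of stability. First, the diagrams of two functions $f,g$ on the same graph are within distance $\|f-g\|_\infty$ \cite{CEH}. Second, let $f,g$ be functions on possibly different graphs, and suppose that for all $r$ there are linear maps
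\[
H_0\{f\ge r\}\to H_0\{g\ge r-\eps\}\quad\text{and}\quad H_0\{g\ge r\}\to H_0\{f\ge r-\eps\}.
\]
They form an \emph{$\eps$-interleaving} if they commute with the maps induced by inclusions, and their composites in either order are induced by inclusions. In that case the diagrams are within distance $\eps$ \cite{CCGGO}.

\paragraph{The persistence-distortion distance.}
For $\bp\in G_1$ and $\nbp\in G_2$, let $\PP_\bp$ and $\QQ_\nbp$ be the diagrams of $d(\bp,\cdot)$ and $d(\nbp,\cdot)$. Both are $1$-Lipschitz in the basepoint. Set $\cL(\bp)=\min_{\nbp\in G_2}d_B(\PP_\bp,\QQ_\nbp)$.

\begin{definition}[\cite{DSW}]
Let $\vec d(G_1,G_2)=\max_{\bp\in G_1}\cL(\bp)$. The persistence-distortion distance is $\dsp(G_1,G_2)=\max\{\vec d(G_1,G_2),\vec d(G_2,G_1)\}$.
\end{definition}

When a threshold $\delta$ is fixed, we call $\bp$ and $\nbp$ \emph{partners} if $d_B(\PP_\bp,\QQ_\nbp)\le\delta$.

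\paragraph{Model of computation.}
Lengths are added, compared and multiplied by rational constants at unit cost. All other arithmetic is on words of $O(\log m)$ bits. The exponent $\omega$ is that of matrix multiplication over $\mathbb C$, which equals the exponent over $\mathbb Q$ \cite[Chapter 15]{BCS}. Fix $\bw>\omega$, so that $\bw>2$. A fixed rational bilinear algorithm can be reduced modulo all but finitely many primes. Hence $n\times n$ matrices over every sufficiently large prime field can be multiplied with $O(n^{\bw})$ operations.

\section{Sharp Stability of the Persistence-distortion Distance}
\label{sec:stab}

\paragraph{Gromov-Hausdorff distance.}
A \emph{correspondence} is a set $\cM\subseteq G_1\times G_2$ that projects onto both factors. Its \emph{distortion} is the supremum of $|d(x,x')-d(y,y')|$ over $(x,y),(x',y')\in\cM$. The distance $\dgh(G_1,G_2)$ is half the infimum of the distortions.

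\begin{theorem}[Stability]\label{thm:stab}
$\dsp(G_1,G_2)\le 3\,\dgh(G_1,G_2)$. The constant $3$ is optimal, even for trees.
\end{theorem}

\begin{proof}
We build an interleaving directly from a correspondence, as is done for Rips complexes in \cite{CSO}. Let $\delta>\dgh(G_1,G_2)$, and let $\cM$ have distortion less than $2\delta$. Choose maps $\phi:G_1\to G_2$ and $\psi:G_2\to G_1$, not necessarily continuous, with $(x,\phi(x))\in\cM$ and $(\psi(y),y)\in\cM$ for all $x,y$. Fix $(\bp,\nbp)\in\cM$ and put $f=d(\bp,\cdot)$ and $g=d(\nbp,\cdot)$. Then $g(\phi(x))\ge f(x)-2\delta$.

Let $x,x'$ lie in one component of $\{f\ge r\}$. Join them by a sequence of points of that component, spaced so closely that consecutive images under $\phi$ are within distance $2\delta$. Join consecutive images by shortest paths. Every point of these paths is within $\delta$ of an image, and so lies in $\{g\ge r-3\delta\}$. Thus $\phi$ induces maps $H_0\{f\ge r\}\to H_0\{g\ge r-3\delta\}$ that commute with inclusions. The symmetric statement holds for $\psi$.

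Both $x$ and $\psi(\phi(x))$ correspond to $\phi(x)$, so they are within distance $2\delta$. If $f(x)\ge r$, they are therefore connected in $\{f\ge r-6\delta\}$. The other composite is symmetric, and we have a $3\delta$-interleaving. Hence $d_B(\PP_\bp,\QQ_\nbp)\le3\delta$ for all $(\bp,\nbp)\in\cM$, which proves the inequality.

For optimality, let $G_1$ and $G_2$ be the tripods with legs of lengths $10,6,6$ and $7,7,7$. Root each at the tip of its first leg. The diagram at the root of $G_1$ contains $(16,10)$, which is at distance $3$ from the diagonal. Every death-time in every diagram of $G_2$ is at most $7$, since components merge only at the center or at the basepoint. So $\dsp\ge3$.

Each tripod has two root-to-leaf paths. Relate the point at depth $a\in[0,16]$ on the $k$-th path of $G_1$ to the point at depth $(a-2)_+$ on the $k$-th path of $G_2$, where $x_+=\max\{x,0\}$. Take two related pairs with $a\le a'$. If they use the same path, the distance in $G_2$ minus the distance in $G_1$ is
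\[
(a'-2)_+-(a-2)_+-(a'-a)\in[-2,0].
\]
If they use different paths, we must add $2(a-9)_+-2(a-10)_+\in[0,2]$. The distortion is thus at most $2$, and $\dgh\le1$.
\end{proof}

\section{Computation of the Persistence-distortion Distance}
\label{sec:comp}

By symmetry it suffices to compute $\vec d(G_1,G_2)$. We first describe how a diagram moves with its basepoint. We then find all pairs of partners on two given edges for a fixed threshold, and finally search for the right threshold.

\subsection{Diagrams along an edge}

Parameterize an edge $\sigma$ of $G_1$ by arc length, as $\bp(s)$ for $s\in[0,L_\sigma]$. The points of $\PP_{\bp(s)}$ trace out curves, called \emph{vines} \cite{CEM}. The following variant of the description in \cite{DSW} allows ties and keeps every vine alive on the whole edge.

\begin{lemma}\label{lem:vines}
In $O(m^3\log m)$ time one can compute a list $\cA$ of $O(m)$ affine functions of $s$ with slopes in $\{-1,0,1\}$, repetitions allowed, and $O(m)$ continuous vines $p_i=(b_i,d_i):[0,L_\sigma]\to\mathbb R^2$, such that for every $s$:
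\begin{itemize}
\item[(i)] the points $p_i(s)$ form $\PP_{\bp(s)}$, together with some points on the diagonal;
\item[(ii)] each vine $p_i$ \emph{owns} two entries $\alpha,\alpha'$ of $\cA$ with $p_i(s)=(\alpha(s),\alpha'(s))$, and no entry is owned by two vines.
\end{itemize}
Given $s$, the entries owned by a vine, or the owner of an entry, can be found in $O(\log m)$ time.
\end{lemma}

In this section the death-time $-\infty$ is replaced by $-W$, where $W$ is three times the total length of the two graphs. An optimal matching must still pair the two essential points, so no bottleneck distance changes.

\begin{proof}
Let $v_0=\bp(0)$ and $v_1=\bp(L_\sigma)$. The distance from $\bp(s)$ to a node $v$ is
\[
g_v(s)=\min\{s+d(v_0,v),\;L_\sigma-s+d(v_1,v)\}.
\]
Make the basepoint a node, with value $0$; this splits $\sigma$ into edges of lengths $s$ and $L_\sigma-s$. Along an edge $e=vw$ of length $L_e$, the distance from the basepoint rises to $g_e=(g_v+g_w+L_e)/2$ and then falls, where either part may be empty. Insert a node of value $g_e$ into $e$, and give the two halves of $e$ the values $g_v$ and $g_w$.

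We obtain a graph $K$ that does not depend on $s$. Filtering $K$ by decreasing value gives the diagram $\PP_{\bp(s)}$. Each of its $O(m)$ cells (nodes and edges) has a value that is a continuous function of $s$ with at most three affine pieces, of slopes in $\{-1,0,1\}$. Let $\cA$ have one entry for each piece of each cell, and one for the constant $-W$.

For fixed $s$, call an order of the cells \emph{valid} if values do not increase along it and each edge comes after its ends. Insert the cells in such an order. When an edge joins two components, pair it with the later of their two first nodes. Pair the very first node with $-W$. This uses each node once and each edge at most once. The resulting multiset of pairs of values does not depend on the valid order: its off-diagonal part is $\PP_{\bp(s)}$, and its diagonal part is then determined because the first coordinates are exactly the node values.

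Cut $[0,L_\sigma]$ wherever two entries of $\cA$ with different slopes agree. On each of the $O(m^2)$ resulting closed intervals, every cell value is given by a single entry, and one order is valid throughout. So the pairs are given there by fixed, distinct entries of $\cA$, which we compute and tabulate in $O(m\log m)$ time. At the common end of two intervals the two multisets agree. Sorting both gives a bijection between equal points, along which we concatenate the pairs into continuous vines. At such an end we use the ownership of the interval to its left.
\end{proof}

\subsection{Deciding a threshold for one pair of edges}
\label{sec:pair}

Fix $\delta\ge0$ and edges $\sigma$ of $G_1$ and $\tau$ of $G_2$. Lemma \ref{lem:vines} gives a list $\cA$ and vines $p_i$ $(i\in I)$ for $\sigma$, and a list $\cB$ and vines $q_j=(b_j,d_j)$ $(j\in J)$ for $\tau$. Let $U=I\sqcup J$ and $\Omega=[0,L_\sigma]\times[0,L_\tau]$.

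For $z=(s,t)\in\Omega$ define a $0/1$ matrix $A(z)$ with rows and columns indexed by $U$. For $i\in I$ and $j\in J$, and with brackets denoting truth values, put
\[
A_{ij}=\big[\|p_i(s)-q_j(t)\|_\infty\le\delta\big],\qquad A_{ji}=1,
\]
\[
A_{ii}=\big[b_i(s)-d_i(s)\le2\delta\big],\qquad A_{jj}=\big[b_j(t)-d_j(t)\le2\delta\big].
\]
All other entries are $0$. We view $A(z)$ as a bipartite graph between rows and columns.

\begin{obs}\label{obs:pm}
The points $\bp(s)$ and $\nbp(t)$ are partners if and only if $A(s,t)$ has a perfect matching.
\end{obs}

Indeed, the entries $(i,j)$ of a perfect matching form a partial matching of the diagrams, and every other row $i$ or column $j$ must use its diagonal entry. Conversely, a partial matching of cost at most $\delta$ is completed by these diagonal entries and by $(j,i)$ for each matched pair $(i,j)$.

\paragraph{Critical lines.}
For $\alpha,\alpha'\in\cA$ and $\beta,\beta'\in\cB$, consider the equations
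\[
\alpha(s)-\beta(t)=\pm\delta,\qquad \alpha(s)-\alpha'(s)=0\text{ or }2\delta,\qquad \beta(t)-\beta'(t)=0\text{ or }2\delta .
\]
Each equation with a non-constant left side defines a \emph{critical line}, which we label with the two entries involved. Coinciding lines are kept as separate copies. There are $O(m^2)$ critical lines, and each is a level set of one of $s$, $t$, $s+t$, $s-t$.

A line \emph{cuts} a set if it meets the set without containing it. The next lemma says that on a region cut by few lines, only a small submatrix of $A$ varies.

\begin{lemma}\label{lem:local}
Let $\Delta\subseteq\Omega$ be convex and $z\in\Delta$. Let $T(\Delta,z)\subseteq U$ be the set of vines that, at $z$, own a label of a critical line cutting $\Delta$. Then every entry of $A$ outside $T(\Delta,z)\times T(\Delta,z)$ is constant on $\Delta$. If $k$ critical lines cut $\Delta$, then $|T(\Delta,z)|\le2k$.
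\end{lemma}

\begin{proof}
The size bound follows from Lemma \ref{lem:vines}(ii).

Suppose that $h$ is continuous on $\Delta$ and equals at each point one of finitely many affine functions, each of which vanishes everywhere or nowhere on $\Delta$. Near a zero of $h$, only the functions vanishing at that zero can occur. So the zero set of $h$ is open as well as closed in $\Delta$, and $h$ has constant sign ($+$, $-$ or $0$).

Let $i\in I\setminus T(\Delta,z)$ own $\alpha,\alpha'$ at $z$. No line labeled $\alpha$ or $\alpha'$ cuts $\Delta$, so the previous paragraph applies to $b_i-\alpha$ and $d_i-\alpha'$. These vanish at $z$, hence $p_i=(\alpha,\alpha')$ throughout $\Delta$. It also applies to $\alpha-b_j\pm\delta$ and $\alpha'-d_j\pm\delta$ for every $j\in J$, and to $\alpha-\alpha'-2\delta$. The signs of these functions determine row $i$ and column $i$ of $A$. The argument for a vine in $J$ is symmetric.
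\end{proof}

\paragraph{A hierarchy of decompositions.}
In each of the four directions, sort the critical lines and give them ranks $1,2,\dots$, breaking ties arbitrarily. For $h\ge0$, select the lines whose rank is divisible by $2^h$. Let $\Lambda_h$ be the partition of $\Omega$ according to position (on, or on either side) with respect to each selected line. Its \emph{faces} are convex sets of dimension $0$, $1$ or $2$ and of constant complexity. For some $H$ with $2^H=O(m^2)$ we have $\Lambda_H=\{\Omega\}$. The faces of $\Lambda_H,\dots,\Lambda_0$ form the levels of a tree, ordered by inclusion.

The partition $\Lambda_h$ has $O(m^4/4^h)$ faces. The lines of one direction that cut such a face have ranks strictly between two consecutive multiples of $2^h$. Hence the face is cut by at most $4(2^h-1)$ lines, and it has at most $3^4$ children.

Choose a point $z_\Delta$ in each face $\Delta$, say the average of the vertices of its closure. Set $T_\Omega=U$ at the root, and $T_{\Delta'}=T_\Delta\cap T(\Delta',z_{\Delta'})$ for a child $\Delta'$ of $\Delta$. By Lemma \ref{lem:local} and induction, for $\Delta\in\Lambda_h$,
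\begin{equation}\label{eq:T}
A\text{ is constant on }\Delta\text{ outside }T_\Delta\times T_\Delta,\qquad |T_\Delta|=O(\min\{2^h,m\}).
\end{equation}
For $\Delta\in\Lambda_0$ we have $T_\Delta=\emptyset$, so $A$ is constant on $\Delta$. We call such a face \emph{free} if $A$ has a perfect matching there.

The lines that cut a face are found among those that cut its parent. So the tree and all the sets $T_\Delta$ can be computed in time $\sum_h O((m^4/4^h)\,2^h\log m)=O(m^4\log m)$.

\paragraph{Finding the free faces.}
As we descend the tree, we eliminate the part of the matrix that no longer varies. That part may be singular, which the next lemma takes into account.

\begin{lemma}\label{lem:schur}
Let $B$ be a square matrix of order $n$ over a field, whose row and column index sets both contain $T$. With $O(n^{\bw})$ operations one can either conclude that $B+X$ is singular for every $X$ supported on $T\times T$, or find a square matrix $C$ of order at most $2|T|$, whose index sets contain $T$, such that for every such $X$ the matrix $B+X$ is nonsingular if and only if $C+X$ is.
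\end{lemma}

Here the field is one over which matrices can be multiplied with $O(n^{\bw})$ operations, and the empty matrix counts as nonsingular.

\begin{proof}
Let $D$ be the submatrix of $B$ on the rows and columns outside $T$. Find a nonsingular submatrix $D_0$ of $D$ of order $\operatorname{rank}D$, and let $C$ be the Schur complement of $D_0$ in $B$. Both steps take $O(n^{\bw})$ operations \cite{IMH}. The Schur complement of $D_0$ in $B+X$ is $C+X$, so $\det(B+X)=\pm\det D_0\cdot\det(C+X)$.

Since $D_0$ and $D$ have the same rank, the rows of $C+X$ outside $T$ are supported on the columns in $T$. If $C$ has order more than $2|T|$, there are more than $|T|$ such rows, and $C+X$ is always singular.
\end{proof}

\begin{proposition}\label{prop:pair}
(a) Let $\mathbb F$ be a sufficiently large prime field of size $m^{O(1)}$. In $O(m^{2+\bw})$ time one can compute a random set of free faces that misses any given free face with probability at most $|U|/|\mathbb F|$.

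(b) All free faces can be found deterministically in $O(m^5\log^2m)$ time.
\end{proposition}

\begin{proof}
(a) Choose independent uniform elements $r_{kl}\in\mathbb F$ for $k,l\in U$, and let $M(z)$ have entries $r_{kl}A_{kl}(z)$. If $A(z)$ has no perfect matching, then $M(z)$ is singular. Otherwise $\det M(z)$ is a nonzero polynomial of degree $|U|$ in the $r_{kl}$, and it vanishes with probability at most $|U|/|\mathbb F|$ \cite{Lov,Sch}. So it suffices to find the faces of $\Lambda_0$ on which $M$ is nonsingular.

Write $M_T(z)$ for the $T\times T$ block of $M(z)$, padded with zeros. For each face $\Delta$ we either learn that $M$ is singular on all of $\Delta$, and discard its subtree, or compute a matrix $C_\Delta$ of order at most $2|T_\Delta|$ such that for all $z\in\Delta$,
\[
M(z)\text{ is nonsingular}\iff C_\Delta+M_{T_\Delta}(z)\text{ is nonsingular}.
\]
At the root take $C_\Omega=0$. For a child $\Delta'$ of $\Delta$, form
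\[
B=C_\Delta+M_{T_\Delta}(z_{\Delta'})-M_{T_{\Delta'}}(z_{\Delta'}).
\]
By \eqref{eq:T} applied to $\Delta'$, we have $C_\Delta+M_{T_\Delta}(z)=B+M_{T_{\Delta'}}(z)$ for all $z\in\Delta'$. Lemma \ref{lem:schur}, applied to $B$ and $T_{\Delta'}$, either discards $\Delta'$ or produces $C_{\Delta'}$. The surviving faces of $\Lambda_0$ are exactly those on which $M$ is nonsingular.

Apart from $O(m^4\log m)$ time for building the tree and looking up vines, the cost is
\[
\sum_{h=0}^{H}O\Big(\frac{m^4}{4^h}\,\min\{2^h,m\}^{\bw}\Big)=O(m^{2+\bw}),
\]
since the terms grow geometrically until $2^h\approx m$ and decay geometrically afterwards.

(b) We compute a maximum matching of $A(z_\Delta)$ for every face $\Delta$. Passing to a child changes only entries in $T_\Delta\times T_\Delta$. This destroys at most $|T_\Delta|$ matched entries and raises the maximum size of a matching by at most $|T_\Delta|$. So $2|T_\Delta|+1$ searches for an augmenting path suffice. The root needs $O(m)$ searches.

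As in \cite{EIK}, a search does not list the entries of $A$. It keeps the unvisited columns $j\in J$ in a range tree on the points $q_j$, and the unvisited columns $i\in I$ in a list, and it deletes each column when first reached. The unvisited neighbors of a row come from its diagonal entry and from either one square range query or the list. A search therefore takes $O(m\log^2m)$ time, and the total is $\sum_h O((m^4/4^h)\,2^h\,m\log^2m)=O(m^5\log^2m)$.
\end{proof}

\subsection{The complete algorithm and its analysis}

\begin{proposition}\label{prop:decide}
Whether $\vec d(G_1,G_2)\le\delta$ can be decided without error in $O(m^{4+\bw})$ expected time, and deterministically in $O(m^7\log^2m)$ time.
\end{proposition}

\begin{proof}
By Observation \ref{obs:pm}, the points of $\sigma$ that have a partner are obtained by projecting the free faces to the $s$-axis, over all edges $\tau$ of $G_2$. The projections are $O(m^5)$ intervals, each end of which is open or closed. We test by sorting whether they cover $[0,L_\sigma]$. Over all $\sigma$ this takes $O(m^6\log m)$ time, and Proposition \ref{prop:pair}(b) gives the deterministic bound.

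For the randomized bound use Proposition \ref{prop:pair}(a), with $|\mathbb F|=\Theta(m^7)$ so large that, with probability at least $1/2$, none of the $O(m^6)$ free faces is missed. If the reported faces cover every $\sigma$, the answer is certainly yes. Otherwise we take one uncovered point $\bp(s)$ and check it. For each $\tau$, the segment $\{s\}\times[0,L_\tau]$ meets $O(m^2)$ faces, and each can be tested for a perfect matching in $O(m^{2.5})$ time \cite{HK}. The check thus takes $O(m^{5.5})$ time. If $\bp(s)$ has no partner, the answer is certainly no. If it has one, we start again with new random elements. The expected number of rounds is at most $2$.
\end{proof}

There are too many candidates for the value of $\vec d$ to list them. However, they lie in a few sumsets, which can be searched implicitly.

\begin{lemma}\label{lem:cand}
In $O(m^6)$ time one can compute a list $X$ of $O(m^6)$ reals such that $\vec d(G_1,G_2)\in aX+bX$ for some $(a,b)$ in a fixed finite set of pairs of rationals.
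\end{lemma}

\begin{proof}
For edges $\sigma,\tau$, the function $d_B(\PP_{\bp(s)},\QQ_{\nbp(t)})$ is continuous on $\Omega$. At each point it equals one of the $O(m^2)$ affine functions
\[
\pm(\alpha(s)-\beta(t)),\qquad \tfrac12(\alpha(s)-\alpha'(s)),\qquad \tfrac12(\beta(t)-\beta'(t)),
\]
whose partial derivatives lie in $\{0,\pm\frac12,\pm1\}$. For fixed $s$, its minimum over $t$ is attained at $t=0$, at $t=L_\tau$, or where two of these functions with different $t$-derivatives agree. In each case, solving for $t$ and substituting gives an affine function of $s$ whose slope lies in a fixed finite set of rationals.

Taking all $\tau$, the continuous function $\cL(\bp(s))$ equals at each $s$ one of $O(m^5)$ explicit functions $c+\mu s$. Its maximum on $\sigma$ is attained at an end of $\sigma$, or where two of these functions with slopes $\mu\ne\mu'$ agree. In the latter case the maximum is $(\mu c'-\mu'c)/(\mu-\mu')$. So we let $X$ consist of the values of all these functions at $s=0$ and $s=L_\sigma$, over all $\sigma$.
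\end{proof}

The element of any given rank in the multiset $aX+bX$ can be selected in $O(|X|\log|X|)$ time \cite{JM}. A binary search on the rank therefore finds the least element that is at least $\vec d(G_1,G_2)$, if there is one, with $O(\log m)$ selections and calls to Proposition \ref{prop:decide}. (Negative candidates are rejected outright.) By Lemma \ref{lem:cand}, the smallest result over all $(a,b)$ is $\vec d(G_1,G_2)$. Taking $\bw=\omega+\eps/2$, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$ be fixed. Given two connected metric graphs with at most $m$ edges each, their persistence-distortion distance can be computed exactly by a Las Vegas algorithm in $O(m^{4+\omega+\eps})$ expected time, and deterministically in $O(m^7\log^3m)$ time.
\end{theorem}

\section{Hardness of the Persistence-distortion Distance}
\label{sec:hard}

Let $N\ge2$ and $[N]=\{0,\dots,N-1\}$. A \emph{block formula} $\Phi(a_1,\dots,a_6)$ of size $\ell$ is built with binary $\wedge$ and $\vee$ from $\ell$ leaves of the form ``$a_g\in S$'', where $1\le g\le 6$ and $S\subseteq[N]$.

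\begin{theorem}\label{thm:hard}
From a block formula $\Phi$ of size $\ell$ one can construct, in time $N\,\mathrm{poly}(\ell,\log N)$, an integer $\delta$ and two connected outerplanar graphs $G_1,G_2$, with $O(N\ell+\ell^2)$ edges of integer lengths $O(N^5\ell)$, such that
\[
\dsp(G_1,G_2)\le\delta\iff \Phi(a)\text{ holds for all }a\in[N]^6 .
\]
\end{theorem}

\begin{cor}\label{cor:sat}
Suppose that $\dsp$ can be computed in $O(m^{6-\eps})$ time for some $0<\eps\le1$. Then satisfiability of formulas over $\wedge,\vee,\neg$ with $n$ variables and size $\ell$ can be decided in time $2^{(1-\eps/6)n}\mathrm{poly}(\ell)$. Also, $6$-Orthogonal Vectors on six sets of $N$ vectors in $\{0,1\}^D$ can be solved in time $N^{6-\eps}\mathrm{poly}(D)$.
\end{cor}

\begin{proof}
Negate the formula, push the negations to the leaves, and split the variables into six blocks. Each literal is then a condition $a_g\in S$, with $N=2^{\lceil n/6\rceil}$. For the second claim, the statement that six chosen vectors share a coordinate equal to $1$ is a block formula of size $6D$.
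\end{proof}

\paragraph{Remark.}
Several hardness hypotheses, including the Exponential Time Hypothesis for CNF formulas of bounded width, have recently been refuted; see the account in \cite{Fis}. Corollary \ref{cor:sat} uses none of them. It concerns formulas of unrestricted depth and size, for which we know of no algorithm with the stated running time.

\medskip
We now prove Theorem \ref{thm:hard}. The two graphs will be almost identical, and every point will have a partner except possibly on $N$ short edges of $G_1$. A point on these edges encodes a tuple $a$. Its partner is forced onto one of $N$ other short edges, where finding a matching amounts to finding a path through a network that evaluates $\Phi(a)$.

Set $\delta=10^4N^5$. We replace $\Phi$ by the equivalent formula $\Phi\wedge(a_1\in[N])\wedge(a_3\in[N])$.

\subsection{The core}

Both graphs contain a tripod with center $o$ and legs $0,1,2$, of a common length $R$ chosen below. For $i,k\in[N]$ put
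\[
\kappa=7N^5,\qquad \kappa_i=3N^5+2iN^4,\qquad \lambda_i=N^5-iN^4,\qquad w_k=2kN^4 .
\]
Both graphs contain $N$ \emph{handles}. The handle $\tau_i$ is an edge of length $\kappa_i+\kappa+2\lambda_i$. It joins the point of leg $1$ at distance $\kappa_i$ from $o$ to the point of leg $2$ at distance $\kappa$ from $o$. As $\lambda_i>0$, handles do not shorten distances in the tripod. Only $G_1$ contains the $N$ \emph{probes}. The probe $\sigma_k$ is a pendant edge of length $N^5$, attached to leg $2$ at distance $w_k$ from $o$.

The \emph{core} consists of the handles, the probes, and the points of the tripod within distance $\kappa$ of $o$. It lies within distance $13N^5$ of $o$, so its diameter is less than $\delta/100$.

For a point $x$ within distance $2\delta$ of $o$, its \emph{$j$-th offset} is $d(x,y)-d(o,y)$, where $y$ is any point of leg $j$ with $d(o,y)\ge2\delta$. We write $\xi_j$ for the offsets of $\bp\in G_1$ and $\zeta_j$ for those of $\nbp\in G_2$, and we put
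\[
u=\tfrac12(\zeta_1-\xi_1),\quad v=\tfrac12(\zeta_2-\xi_2),\quad u'=\tfrac12(\zeta_0-\xi_0),\quad u''=\tfrac12(\zeta_1-\xi_2).
\]
If $\bp$ lies on $\sigma_k$ at distance $s$ from the tripod, then
\begin{equation}\label{eq:xi}
\xi_0=\xi_1=s+w_k,\qquad \xi_2=s-w_k .
\end{equation}

\begin{claim}\label{cl:off}
Let $\bp$ be as in \eqref{eq:xi}, and let $\nbp$ be the point of $\tau_i$ at arc length $\kappa_i+\lambda_i+t$ from its end on leg $1$. If $|t|\le2N^5$, or if $|u-v+w_k|\le2N^5$, then
\[
t=u-v+w_k,\qquad u+v+iN^4=N^5-s,\qquad u'=u+\kappa_i,\qquad u''=u+w_k .
\]
\end{claim}

\begin{proof}
Comparing the two ways to leave the handle gives
\[
\zeta_0=\lambda_i+\min\{t+2\kappa_i,\,2\kappa-t\},\quad
\zeta_1=\lambda_i+\min\{t,\,2\kappa-t\},\quad
\zeta_2=\lambda_i+\min\{t+2\kappa_i,\,-t\}.
\]
Hence $u-v+w_k=(\zeta_1-\zeta_2)/2$ is the point of $[-\kappa_i,\kappa]$ nearest to $t$. Since $\kappa_i,\kappa>2N^5$, either hypothesis gives $t=u-v+w_k$ and $|t|\le2N^5<\kappa-\kappa_i$. Then $(\zeta_0,\zeta_1,\zeta_2)=(\lambda_i+t+2\kappa_i,\ \lambda_i+t,\ \lambda_i-t)$, and the other identities follow from \eqref{eq:xi}.
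\end{proof}

We attach to each leaf of $\Phi$ a \emph{test} on the offsets, as follows.
\[
\begin{array}{ll@{\qquad}ll}
a_1\in S: & u\in S+N[N]+[0,1], & a_2\in S: & u\in[N]+NS+[0,1],\\[2pt]
a_3\in S: & v\in N^2S+N^3[N], & a_4\in S: & v\in N^2[N]+N^3S,\\[2pt]
a_5\in S: & u'\in\{\kappa_i:i\in S\}+[0,N^2], & a_6\in S: & u''\in\{w_k:k\in S\}+[0,N^2].
\end{array}
\]
After doubling, every test has the form
\begin{equation}\label{eq:test}
\zeta_{j'}-\xi_j\in X+Y+[0,r],
\end{equation}
where $X$ and $Y$ are sets of at most $N$ integers, $r$ is an even integer, and all these numbers lie in $[0,\delta/1000]$.

\subsection{Hairs, markers and the circuit}

\paragraph{Hairs.}
From now on we represent a diagram point $(b,d)$ by $((b+d)/2,(b-d)/2)$. This turns the $L_\infty$-distance into the $L_1$-distance.

A \emph{hair at $(x,y)$ on leg $j$} is a pendant edge of length $2y$, attached to leg $j$ at distance $x-y$ from $o$. All hairs will have $y\ge10\delta$ and $x-y\ge10\delta$. We choose $R$ to be $10\delta$ more than the largest distance from $o$ to the tip of a hair.

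\begin{lemma}\label{lem:hair}
Let $\bp$ and $\nbp$ be within distance $2\delta$ of $o$. A hair at $(x,y)$ on leg $j$ contributes the point $(x+\xi_j,y)$ to $\PP_\bp$ if it belongs to $G_1$, and the point $(x+\zeta_j,y)$ to $\QQ_\nbp$ if it belongs to $G_2$. If $\bp,\nbp$ are partners, then these \emph{hair points} have a perfect matching of cost at most $\delta$. If $\bp$ and $\nbp$ lie in the core, the converse holds too.
\end{lemma}

\begin{proof}
The component born at the tip of a hair dies at its foot, because the end of its leg is farther from the basepoint. This gives the stated points. They have death-times at least $8\delta$ and are at distance at least $10\delta$ from the diagonal.

All other components are born at the three ends of the legs or in the core. Those that die do so in the core or at the basepoint, at a time at most $3\delta$. So in a matching of cost at most $\delta$, every hair point is matched to a hair point.

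If the basepoint is in the core, the three ends give birth-times within $\delta/100$ of $R$, and exactly one of them is essential. All remaining birth-times and finite death-times of non-hair points lie in $[0,\delta/100]$. We match the points of the three ends, essential to essential, and leave the other non-hair points unmatched. This costs less than $\delta$.
\end{proof}

For a position $z$ write $z^+=z+(\delta/2,\delta/2)$. On a given leg, the hairs at $z$ and $z^+$ have the same foot, and the second is longer by $\delta$. The hairs form four groups: three markers and a circuit. The groups are placed at mutual distance at least $10\delta$, so in Lemma \ref{lem:hair} each group must be matched within itself.

\paragraph{Markers.}
For each leg $j$ choose a position $z_j$. On that leg, give $G_1$ two hairs at $z_j^+$, and give $G_2$ one hair at $z_j$ and one at $z_j^+$. The point of the short hair is at distance $|\delta/2+\xi_j-\zeta_j|+\delta/2$ from both of its possible mates. So this marker can be matched at cost at most $\delta$ if and only if
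\begin{equation}\label{eq:marker}
0\le\zeta_j-\xi_j\le\delta .
\end{equation}

\paragraph{The circuit.}
Turn $\Phi$ into a series-parallel network with a lower and an upper terminal. A leaf is an arc, $\wedge$ is series composition, and $\vee$ is parallel composition. A set of true leaves makes $\Phi$ true exactly when its arcs contain a path from the lower to the upper terminal. By induction, every simple undirected path from the lower to the upper terminal traverses all its arcs forwards.

We draw this network in the grid $4\delta\,\mathbb Z^2$ so that each arc is one upward grid edge, and each network vertex is a connected subgraph of the grid, called a \emph{wire}. A subformula with $k$ leaves occupies a box of $k$ columns and of height $k$ steps. Its terminals contain the lower left and upper left corners, and no other wire meets the bottom or top side. For $\wedge$, stack the two boxes. For $\vee$, put them side by side, prolong both upper terminals vertically to the new top, and join the lower terminals along the bottom and the upper terminals along the top.

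Let $c$ be the grid point one step to the left of the upper left corner of the whole box. Extend the upper terminal leftwards to $c$. Extend the lower terminal one step to the left and then up to $c$. We regard these two wires as cut apart at $c$.

A \emph{site} is a hair that belongs to both graphs. Put a site on leg $0$ at every point of the drawing that lies in $\frac\delta2\mathbb Z^2$, with two kinds of exceptions.

\begin{itemize}
\item \emph{The corner.} Let $z=c-(0,\delta/2)$, so that $z^+=c+(\delta/2,0)$. There is no site at $c$ or at $z$. On leg $0$, the graph $G_1$ gets a hair at $z$, the \emph{source}. The graph $G_2$ gets a hair at $z^+$, the \emph{sink}, in addition to the site there.

\item \emph{The arcs.} Let an arc run from $(x,y)$ to $(x,y+4\delta)$ and have the test \eqref{eq:test}. There is no site at height $y+2\delta$. The site at height $y+\frac32\delta$ is replaced by the \emph{lower sites}
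\[
(x+\chi,\ y+\tfrac32\delta),\quad \chi\in X,\quad\text{on leg }j.
\]
The site at height $y+\frac52\delta$ is replaced by the \emph{upper sites}
\[
(x-\eta-\tfrac r2,\ y+\tfrac52\delta-\tfrac r2),\quad \eta\in Y,\quad\text{on leg }j'.
\]
Sites below the gap are counted with the wire at the tail of the arc, and sites above it with the wire at its head.
\end{itemize}

This completes the construction. There are $O(N\ell+\ell^2)$ hairs, and they can be placed at integer positions of size $O(\ell\delta)$. The handles have a common end, so each graph is a cycle with non-crossing chords and pendant trees, and is outerplanar.

\begin{lemma}\label{lem:circuit}
Let $\bp$ and $\nbp$ lie in the core, with $\zeta_0>\xi_0$. The points of the circuit have a perfect matching of cost at most $\delta$ if and only if the leaves whose tests hold make $\Phi$ true.
\end{lemma}

\begin{proof}
Say that there is a \emph{step} from one hair to another if the point of the first in $\PP_\bp$ is within distance $\delta$ of the point of the second in $\QQ_\nbp$. Following a perfect matching from the source gives a sequence of steps, through distinct sites, that ends at the sink. Conversely, such a sequence gives a perfect matching, as every unused site can be matched to itself.

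Each point is within $\delta/100$ of its nominal position in $\frac\delta2\mathbb Z^2$. So there is always a step when the nominal distance is at most $\delta/2$, and never when it is at least $3\delta/2$. Thus we can move freely within a wire. The source belongs to the lower terminal and the sink to the upper one. A step between different wires must cross the gap of an arc, or go from the source across the corner to $z^+$. The latter is impossible, since it spans the distance $\delta+\zeta_0-\xi_0>\delta$.

The distance from a lower site $\chi$ to an upper site $\eta$ of the same arc is
\[
\delta-\tfrac r2+\big|\zeta_{j'}-\xi_j-\chi-\eta-\tfrac r2\big| .
\]
It is at most $\delta$ exactly when $\zeta_{j'}-\xi_j\in\chi+\eta+[0,r]$. So an arc can be crossed forwards exactly when its test holds. Backward crossings do not help, because a walk between the terminals contains a simple path between them, and that path uses only forward crossings.
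\end{proof}

\subsection{Which points have partners}

\begin{lemma}\label{lem:easy}
Every point of $G_2$ has a partner, and so does every point of $G_1$ outside the probes or at the foot of a probe.
\end{lemma}

\begin{proof}
View $G_1$ and $G_2$ as subspaces of a graph $G^+$ that contains the probes and in which the marker hairs and the source all have their longer length. Thus the source is identified with an initial part of the sink. Each $G_i$ arises from $G^+$ by trimming disjoint pendant segments of length at most $\delta$. Let $\rho_i:G^+\to G_i$ collapse these segments.

For $x\in G_1\cap G_2$, the function $d(x,\rho_i(\cdot))$ on $G^+$ has the same diagram as $d(x,\cdot)$ on $G_i$. The two functions on $G^+$ differ by at most $\delta$. So $x$ is its own partner.

Any other point in the statement lies on the longer version of a hair whose length differs in the two graphs. By construction, there is a hair of that same length and foot that belongs to both graphs. Exchanging the two hairs is an isometry, and it moves the point into $G_1\cap G_2$.
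\end{proof}

For $a\in[N]^6$ and $\theta\in[0,1)$, let $\bp(a,\theta)$ be the point of the probe $\sigma_{a_6}$ whose distance $s$ from the tripod satisfies
\begin{equation}\label{eq:code}
N^5-s=\theta+a_1+a_2N+a_3N^2+a_4N^3+a_5N^4 .
\end{equation}
These are exactly the points not covered by Lemma \ref{lem:easy}.

\begin{proposition}\label{prop:key}
If $\Phi(a)$ holds, then $\bp(a,\theta)$ has a partner for every $\theta$. If $\bp(a,\frac12)$ has a partner, then $\Phi(a)$ holds.
\end{proposition}

\begin{proof}
Put $k=a_6$, $u_0=\theta+a_1+a_2N$ and $v_0=a_3N^2+a_4N^3$.

Suppose that $\Phi(a)$ holds. Take $i=a_5$, and let $\nbp\in\tau_i$ have parameter $t=u_0-v_0+w_k$. Then $|t|\le2N^5$. Claim \ref{cl:off} and \eqref{eq:code} give $u-v=u_0-v_0$ and $u+v=u_0+v_0$. Hence
\begin{equation}\label{eq:values}
u=u_0,\qquad v=v_0,\qquad u'=u_0+\kappa_{a_5},\qquad u''=u_0+w_{a_6}.
\end{equation}
So \eqref{eq:marker} holds for all $j$, we have $\zeta_0>\xi_0$, and the test of every leaf that is true at $a$ holds. By Lemmas \ref{lem:hair} and \ref{lem:circuit}, $\nbp$ is a partner of $\bp(a,\theta)$.

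Now let $\theta=\frac12$, and let $\nbp$ be a partner of $\bp=\bp(a,\frac12)$. We first locate $\nbp$. The largest birth-time in $\PP_\bp$ is at most $R+\delta/100$. If $\nbp$ is not on a handle, the largest birth-time in $\QQ_\nbp$ is at least $R+d(\nbp,o)$. In either case $\nbp$ is within distance $2\delta$ of $o$. So Lemma \ref{lem:hair} applies, and \eqref{eq:marker} gives $\zeta_j\ge\xi_j$ for all $j$. A point of the tripod has two offsets with sum $0$, whereas by \eqref{eq:xi} any two offsets of $\bp$ have sum at least $2s>0$. Hence $\nbp$ lies on a handle $\tau_i$. In particular $\zeta_0\ge\kappa_i\ge3N^5>\xi_0$.

By Lemma \ref{lem:circuit}, the leaves whose tests hold make $\Phi$ true. They must include the two leaves $a_1\in[N]$ and $a_3\in[N]$ that we added. So $u\in[0,N^2]$, and $v$ is a multiple of $N^2$ in $[0,N^4)$. Then $|u-v+w_k|\le2N^5$, and Claim \ref{cl:off} gives
\[
u+v+iN^4=u_0+v_0+a_5N^4 .
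\]
It follows that $u-\frac12$ is an integer, and it lies in $[0,N^2)$. By uniqueness of base-$N$ expansions, $u=u_0$, $v=v_0$ and $i=a_5$, so \eqref{eq:values} holds.

Since $u$ is not an integer, and since the $\kappa_i$ and the $w_k$ are spaced $2N^4>N^2$ apart, a test now holds exactly when its leaf is true at $a$. Therefore $\Phi(a)$ holds.
\end{proof}

Theorem \ref{thm:hard} follows from Lemma \ref{lem:easy} and Proposition \ref{prop:key}. The construction also gives an unconditional bound.

\begin{cor}\label{cor:comp}
The largest possible number of connected components of $\{\bp\in G_1:\cL(\bp)\le\delta\}$, over all $\delta$ and all pairs of graphs with at most $m$ edges, is $\Theta(m^6)$.
\end{cor}

\begin{proof}
The set is a union of $O(m^6)$ intervals, by the proof of Proposition \ref{prop:decide}. For the lower bound let $N$ be even, and let $\Phi$ be the single leaf ``$a_1$ is even'', so that the graphs have $O(N)$ edges. Along each of the $N$ probes, the $N^5$ points $\bp(a,\frac12)$ alternately do and do not have a partner.
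\end{proof}

Consequently, any algorithm that constructs the lower envelope $\cL$, as in \cite{DSW}, or its sublevel sets, as ours does, needs $\Omega(m^6)$ time in the worst case.

\section{Conclusions and Future Directions}

We have reduced the time for computing the persistence-distortion distance from $O(m^{12}\log m)$ to $O(m^{4+\omega+\eps})$, shown that an exponent below $6$ would give a much faster algorithm for formula satisfiability, and found the optimal stability constant.

The main remaining question is whether time $m^{6+o(1)}$ is attainable without assuming $\omega=2$. By Theorem \ref{thm:main}, a lower bound with an exponent above $6$ would imply $\omega>2$. The excess in our algorithm comes entirely from Lemma \ref{lem:schur}, which ignores the geometric origin of the matrix. It would also be interesting to match the randomized bound deterministically, and to determine the exponent for trees, where the handles of Section \ref{sec:hard} are not available.

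\end{document}
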